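\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Drift estimation under singular repulsion]{Drift estimation under singular repulsion:\\ a short proof by a logarithmic Lyapunov function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Amorino, Ma{\l}ecki and Shevchenko constructed an estimator of the repulsion
parameter in a singular particle system and proved that it is consistent and
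asymptotically normal as the number of particles grows. We give a short,
self-contained proof of their theorems. The main step is an inequality for the
logarithm of one empirical average, which holds uniformly in the number of
particles and follows from the pigeonhole principle. It replaces both the
theorem on absence of triple collisions and the analysis of the mean-field
equation. The proof covers continuous and discrete observations, and strictly
positive as well as degenerate interaction kernels.
\end{abstract}

\maketitle

\section{Introduction}

Diffusing particles that repel each other with a force inversely proportional
to their distance first appeared in Dyson's model for the eigenvalues of a
random matrix \cite{Dys62}. The existence of such systems, their collisions and
their large-population limits are studied in
\cite{RS93,CL97,GM14,MP22,Mal26}. The basic statistical problem is to recover
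the strength of the repulsion from the trajectories.

For regular interactions, inference on a fixed time interval from a growing
number of particles goes back to Kasonga \cite{Kas90}; see \cite{AHPP23,DMH23}
for more recent results. The singular case was treated by Amorino, Ma{\l}ecki
and Shevchenko \cite{AMS26}, who found an explicit estimator and established
its consistency and asymptotic normality. The purpose of this note is to give a
simpler proof of their results.

\subsection{Motivation and main idea}

Let $W_N=\{x\in\R^N:x_1<\dots<x_N\}$. We observe on $[0,T]$ a
$\overline W_N$-valued solution $X^N$ of
\begin{equation}\label{eq:system}
 dX^i_t=\sqrt{\varepsilon_N}\,\sigma(X^i_t)\,dB^i_t+b(X^i_t)\,dt
 +\frac{\beta}{N}\sum_{j\ne i}\frac{H(X^i_t,X^j_t)}{X^i_t-X^j_t}\,dt,
 \qquad 1\le i\le N.
\end{equation}
The $B^i$ are independent Brownian motions, the kernel $H\ge0$ is symmetric,
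and only $\beta>0$ is unknown. For $x\in\R^N$ write
$\av f=N^{-1}\sum_if(x_i)$. Put $\phi_N(y)=2yb(y)+\varepsilon_N\sigma^2(y)$ and
\[
 Y_N=\av{y^2},\qquad A_N=\frac1{N^2}\sum_{i<j}H(x_i,x_j),\qquad
 B_N=\av{\phi_N},\qquad C_N=\av{y^2\sigma^2(y)}.
\]
For any function $F$ on $\R^N$ we abbreviate $F(X^N_t)$ to $F(t)$. The starting
point of \cite{AMS26} is that the singular terms cancel in the equation for
$Y_N$:
\begin{equation}\label{eq:Y}
 dY_N=(B_N+2\beta A_N)\,dt+2\delta_N\,dM_N,\qquad d[M_N]=C_N\,dt,\qquad
 \delta_N=\sqrt{\varepsilon_N/N},
\end{equation}
where $M_N$ is a continuous local martingale and $[M_N]$ is its quadratic
variation. Least squares applied to \eqref{eq:Y} gives an estimator with the
weight $A_N/C_N$.

The difficulty is to keep $C_N$ away from zero, that is, to prevent the
particles from gathering on the finite set
\[
 Z=\{y\in\R:y\sigma(y)=0\}.
\]
This is needed for each $N$, to define the estimator, and also in the limit
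$N\to\infty$. When $H>0$, the proof in \cite{AMS26} handles the two questions
separately. The first is settled by the absence of triple collisions
\cite[Theorem~2]{Mal26}. The second uses the mean-field theorem
\cite[Theorem~8]{Mal26} and a barrier argument for the limiting equation.

We answer both at once. In Dyson's model $Z=\{0\}$ and $C_N=Y_N$ is a multiple
of a squared Bessel process of dimension greater than two, so $\log Y_N$ is a
local submartingale. In general we replace $y^2$ by a bounded function $q$ that
vanishes quadratically on $Z$, and prove that the generator $L$ of
\eqref{eq:system} satisfies
\begin{equation}\label{eq:key}
 L\log\av q\ge-K,\qquad\text{with $K$ independent of $N$.}
\end{equation}
It is enough to examine configurations supported on $Z$. There some point
carries a fixed fraction of the particles, and their mutual repulsion gives a
positive drift. The only negative term comes from a single particle diffusing
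at the origin, and it is made small by flattening $q$ at that point.

The rest of the proof is short. One maximal inequality turns \eqref{eq:key}
into a lower bound and also controls the moments. One continuous martingale
serves for both observation schemes. The limiting equation is not needed, and
neither is a limit theorem for martingale arrays.

Several ingredients are borrowed. The estimators and the theorems are those of
\cite{AMS26}. So are the ideas of testing against a function that vanishes
quadratically on $Z$, of time-changing the error martingale, of using the
variance in the degenerate case, and of expanding the drift of $Y_N$ by It\^o's
formula. Lyapunov functions for unattainable sets go back to McKean
\cite{McK69} and Khasminskii \cite{Kha12}, and C\'epa and L\'epingle
\cite{CL07} applied the logarithm of a sum of squares to collisions at fixed
$N$. The tightness argument is the standard one (cf.\ \cite{RS93}), and the
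Vandermonde computation in Section~\ref{ss:deg} is from \cite{RS93,GM14}. The
new ingredient is the uniform inequality \eqref{eq:key}.

\subsection{Outline}

Section~\ref{s:main} states the hypotheses and the theorems.
Section~\ref{s:cont} contains the proofs for continuous observations, with the
main theorem completed in Section~\ref{ss:key}. Section~\ref{s:disc} adds the
one estimate needed for discrete observations.

\section{Assumptions and main results}\label{s:main}

\subsection{Assumptions}

As in \cite{AMS26}, a solution of \eqref{eq:system} is a continuous weak
solution on $[0,T]$ whose singular drift terms are integrable and whose
coordinates are distinct at almost every time. When $H>0$, the last property
follows from integrability. Under the hypotheses of \cite{AMS26} such solutions
exist by \cite{Mal26,GM14}. Our statements concern any given sequence of
solutions $X^N$, $N\ge N_0$.

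We keep the labels of \cite{AMS26}. In (A4), (A5) and (D1) we list only the
parts of the original conditions that we use.

\begin{enumerate}[label=(A\arabic*)]
\item $0<\varepsilon_N\le1$, and $\varepsilon_N$ converges.
\item $b$, $\sigma$ and $H$ are continuous, and $H$ is symmetric and non-negative.
\item $b^2(y)+\sigma^2(y)\le K(1+y^2)$ and $H(y,z)\le K(1+|y|)(1+|z|)$.
\item $b$ is Lipschitz.
\item $\sigma^2(y)+\sigma^2(z)\le4H(y,z)$ for all $y,z$, and for $x<y<z$,
\[
 H(x,y)(y-x)+H(y,z)(z-y)\le H(x,z)(z-x).
\]
\item The number $M_\sigma$ of zeros of $\sigma$ is finite.
\end{enumerate}
We always take $N_0\ge M_\sigma+2$, so that $N>d:=\#Z$. Let
$\mu^N_t=N^{-1}\sum_i\delta_{X^i_t}$, write $\av{\nu,f}=\int f\,d\nu$, and set
\[
 \mathcal A(\nu)=\frac12\av{\nu\otimes\nu,H},\qquad
 \mathcal C(\nu)=\av{\nu,y^2\sigma^2(y)},\qquad
 \mathcal J(\mu)=\int_0^T\frac{\mathcal A(\mu_t)^2}{\mathcal C(\mu_t)}\,dt.
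\]
The conditions on the initial configurations are as follows.
\begin{enumerate}[label=(I\arabic*)]
\item $\mu_0^N$ converges weakly, in probability, to a deterministic probability measure $\mu_0$.
\item $\sup_N\EE\av{\mu_0^N,y^8}<\infty$.
\item $C_N(0)>0$ almost surely, for each $N$.
\item $\mathcal C(\mu_0)>0$.
\end{enumerate}
Let $\mathfrak L$ be the set of subsequential limits in law of $\mu^N$ in
$C([0,T],\mathcal P(\R))$. The Gaussian limits require the common-information
condition of \cite{AMS26}:
\begin{enumerate}[label=(J)]
\item There is a constant $J_\infty\in(0,\infty)$ such that
$\mathcal J(\mu)=J_\infty$ almost surely for all $\mu\in\mathfrak L$.
\end{enumerate}
For discrete observations they also require some smoothness:
\begin{enumerate}[label=(D\arabic*)]
\item Almost surely, all particles stay in a fixed closed interval $E$. The
functions $\phi_N|_E$ and $H|_{E^2}$ have $C^2$ extensions to open
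neighbourhoods of $E$ and $E^2$, the second one symmetric. For $y,z\in E$ and
$|\gamma|\in\{1,2\}$, uniformly in $N$,
\[
 |\phi_N'(y)|\le K(1+|y|),\qquad|\phi_N''(y)|\le K,\qquad
 |\partial^\gamma H(y,z)|\le K(1+y^2+z^2).
\]
\end{enumerate}

\subsection{Results for strictly positive interactions}

Put $w_N=A_N/C_N$ and $r_N=\delta_N^{-1}=\sqrt{N/\varepsilon_N}$. The estimator
based on the whole trajectory is
\[
 \widehat\beta^{\,c}_N=\frac{\int_0^Tw_N\,(dY_N-B_N\,dt)}{2\int_0^Tw_NA_N\,dt}.
\]

\begin{thm}[Continuous observations]\label{thm:cont}
Assume \textup{(A1)--(A3)}, \textup{(A6)}, \textup{(I1)--(I4)} and $H>0$. Then
$\widehat\beta^{\,c}_N$ is almost surely well defined for each $N$, and it
converges to $\beta$ in probability. If \textup{(J)} also holds, then
\[
 r_N(\widehat\beta^{\,c}_N-\beta)\Longrightarrow\mathcal N(0,J_\infty^{-1}).
\]
\end{thm}

For observations at the times $t_k=k\Delta_N$, where $\Delta_N=T/n_N$ is
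deterministic, the estimator is
\[
 \widehat\beta^{\,d}_N=
 \frac{\sum_{k<n_N}w_N(t_k)\bigl(Y_N(t_{k+1})-Y_N(t_k)-B_N(t_k)\Delta_N\bigr)}
 {2\Delta_N\sum_{k<n_N}w_N(t_k)A_N(t_k)}.
\]

\begin{thm}[Discrete observations]\label{thm:disc}
Assume \textup{(A1)--(A3)}, \textup{(A6)}, \textup{(I1)--(I4)}, $H>0$ and
$\Delta_N\to0$. Then $\widehat\beta^{\,d}_N$ is almost surely well defined for
each $N$, and it converges to $\beta$ in probability. If \textup{(J)} and
\textup{(D1)} also hold and $r_N\Delta_N\to0$, then
\[
 r_N(\widehat\beta^{\,d}_N-\beta)\Longrightarrow\mathcal N(0,J_\infty^{-1}).
\]
\end{thm}

\subsection{Degenerate interactions under the non-colliding scaling}

\begin{thm}[Degenerate interactions]\label{thm:deg}
Assume \textup{(A1)--(A6)}, \textup{(I1)}, \textup{(I2)} and \textup{(I4)}. Let
$\beta\ge1$, $\varepsilon_N=1/N$ and $X_0^N\in W_N$ almost surely, and let
$H(y,y)$ vanish for at most one $y$. Then the conclusions of
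Theorems~\ref{thm:cont} and~\ref{thm:disc} hold with $r_N=N$, under the same
conditions on \textup{(J)}, \textup{(D1)} and the mesh.
\end{thm}

\begin{rem}
These statements contain Theorems~1--4 of \cite{AMS26}, and are slightly
stronger. For $H>0$ the requirement $N\ge2M_\sigma+3$ becomes
$N\ge M_\sigma+2$. Discrete consistency does not need (D1), and no smoothness
of $y^2\sigma^2(y)$ is assumed.
\end{rem}

\section{Continuous observations}\label{s:cont}

From now on (A1)--(A3), (A6), (I1) and (I2) are in force. Constants $K$ may
change from line to line but never depend on $N$. We write $m_p=\av{|y|^p}$,
$b_i=b(x_i)$, $\sigma_i=\sigma(x_i)$ and $H_{ij}=H(x_i,x_j)$.

\subsection{Finite-particle preliminaries}

By It\^o's formula and the symmetry of $H$, for a $C^2$ function $F$ the
process $F(t)$ has drift $LF$ and quadratic variation density $\Gamma F$, where
\begin{equation}\label{eq:L}
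 LF=\sum_i\Bigl(b_i\partial_iF+\frac{\varepsilon_N}2\sigma_i^2\partial_i^2F\Bigr)
 +\frac\beta N\sum_{i<j}H_{ij}\frac{\partial_iF-\partial_jF}{x_i-x_j},\qquad
 \Gamma F=\varepsilon_N\sum_i\sigma_i^2(\partial_iF)^2.
\end{equation}
Note that $F\,L\log F=LF-\Gamma F/(2F)$ where $F>0$. For an empirical average,
\begin{equation}\label{eq:linear}
 L\av f=\av{bf'}+\frac{\varepsilon_N}2\av{\sigma^2f''}
 +\frac\beta{N^2}\sum_{i<j}(H\mathcal D_f)(x_i,x_j),\qquad
 \Gamma\av f=\delta_N^2\av{\sigma^2f'^2}.
\end{equation}
Here $\mathcal D_f(y,z)=(f'(y)-f'(z))/(y-z)$, extended continuously by
$\mathcal D_f(y,y)=f''(y)$, so \eqref{eq:linear} makes sense on all of $\R^N$.
The choice $f(y)=y^2$ gives \eqref{eq:Y}.

If $f'$ has compact support, all the integrands in \eqref{eq:linear} are
bounded and continuous. Indeed, $\mathcal D_f$ vanishes when both arguments are
large. When only one is large, the denominator of $\mathcal D_f$ offsets the
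linear growth of $H$.

\begin{lemma}[Maximal inequality]\label{lem:max}
Let $U:\R^N\to[0,\infty]$ be continuous, and $C^2$ on $\{U<\infty\}$. Let
$\tau$ be a stopping time and $\kappa\ge0$. If $LU(t)\le\kappa$ for almost all
$t<\tau$ with $U(t)<\infty$, then
\[
 \PP\Bigl(\sup_{t\le T\wedge\tau}U(t)\ge R\Bigm|\mathcal F_0\Bigr)
 \le\frac{U(0)+\kappa T}{R},\qquad R>0.
\]
Hence the supremum is almost surely finite if $U(0)$ is. It is $O_\PP(1)$ as
$N\to\infty$ if $U(0)=O_\PP(1)$ and $\kappa$ does not depend on $N$.
\end{lemma}

\begin{proof}
We may work on $\{U(0)<R\}$. Let
$\theta=T\wedge\tau\wedge\inf\{t:U(t)\ge R\}$, and let $M$ be the local
martingale part of $U(t\wedge\theta)$. Then
$U(0)+\kappa T+M_t\ge U(t\wedge\theta)\ge0$. The left-hand side is therefore a
supermartingale, and at time $T$ it is at least $R$ on the event in question.
Apply Markov's inequality.
\end{proof}

For $f(y)=y^8$, (A3) gives $|bf'|+\sigma^2|f''|\le K(1+y^8)$ and
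$H|\mathcal D_f|\le K(1+y^8+z^8)$. Thus
$L\log(1+m_8)\le Lm_8/(1+m_8)\le K$, and Lemma~\ref{lem:max} with (I2) yields
\begin{equation}\label{eq:moment}
 \sup_{t\le T}m_8(t)=O_\PP(1).
\end{equation}

\subsection{Mean-field compactness}

Let $\mathcal P_4$ be the Polish space of probability measures on $\R$ with
finite fourth moment, in which convergence means weak convergence together with
convergence of fourth moments. By uniform integrability, $\mathcal A$ is
continuous on $\mathcal P_4$, and so is $\nu\mapsto\av{\nu,f}$ for every
continuous $f$ with $|f|\le K(1+y^4)$.

\begin{lemma}[Tightness]\label{lem:tight}
The sequence $(\mu^N)$ is tight in $C([0,T],\mathcal P_4)$.
\end{lemma}

\begin{proof}
Choose $f_1,f_2,\ldots\in C_c^2(\R)$ that separate probability measures. By
\eqref{eq:linear}, the process $\av{f_k}(t)$, its drift and its quadratic
variation density are bounded uniformly in $N$. By Kolmogorov's criterion it is
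tight in $C[0,T]$. The set $Q_R=\{\nu:\av{\nu,y^8}\le R\}$ is compact in
$\mathcal P_4$, so its topology is generated by the maps
$\nu\mapsto\av{\nu,f_k}$. By the Arzel\`a--Ascoli theorem, the $Q_R$-valued
paths whose $k$th projection lies in a given compact set
$\mathcal K_k\subset C[0,T]$, for every $k$, form a compact set. By
\eqref{eq:moment}, we can choose $R$ and the $\mathcal K_k$ so that $\mu^N$
lies in this set with probability as close to one as we wish, uniformly in $N$.
\end{proof}

It suffices to prove each limit in Theorems~\ref{thm:cont}--\ref{thm:deg} along
a further subsequence of an arbitrary subsequence. \emph{We therefore assume
from now on that $\mu^N\Rightarrow\mu$ in $C([0,T],\mathcal P_4)$.} The limit
belongs to $\mathfrak L$ and starts from $\mu_0$. Since
$A_N=\mathcal A(\mu^N)-\av{H(y,y)}/(2N)$, the processes $A_N,B_N,C_N$ converge
in law in $C[0,T]$, jointly with $\mu^N$. The limits of $A_N$ and $C_N$ are
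$\mathcal A(\mu_t)$ and $\mathcal C(\mu_t)$.

\subsection{A martingale argument}

By the Dambis--Dubins--Schwarz theorem \cite[Chapter~V, \S1]{RY99}, a
continuous local martingale $S_N$ starting at zero can be written as
$\widetilde W_N([S_N]_t)$, with $\widetilde W_N$ a Brownian motion on an
enlarged space. Continuity of Brownian paths gives two standard consequences.
\begin{enumerate}[label=(M\arabic*)]
\item If $[S_N]_T=O_\PP(1)$, then $\sup_{t\le T}|S_N(t)|=O_\PP(1)$.
\item If $[S_N]_T$ tends in probability to a constant $J$, then
$S_N(T)-\widetilde W_N(J)\to0$ in probability, so
$S_N(T)\Rightarrow\mathcal N(0,J)$.
\end{enumerate}

We treat the two estimators together. Let $\pi(t)=t$ for continuous
observations. For discrete observations let $\pi(t)=t_k$ on $(t_k,t_{k+1}]$ and
$\pi(0)=0$, and assume $\Delta_N\to0$. Write $F^\pi(t)=F(\pi(t))$ and
$G_N=B_N+2\beta A_N$. In both cases the estimator is
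\[
 \widehat\beta_N=\frac1{2J_N}\int_0^Tw_N^\pi\,(dY_N-B_N^\pi\,dt),\qquad
 J_N=\int_0^Tw_N^\pi A_N^\pi\,dt.
\]
Inserting \eqref{eq:Y} gives
\begin{equation}\label{eq:error}
 \widehat\beta_N-\beta=\frac{\delta_NS_N(T)+R_N}{J_N},\quad
 S_N(t)=\int_0^tw_N^\pi\,dM_N,\quad
 R_N=\frac12\int_0^Tw_N^\pi\,(G_N-G_N^\pi)\,dt.
\end{equation}
For continuous observations $R_N=0$.

\begin{proposition}[Inference from non-degeneracy]\label{prop:inference}
Suppose that
\begin{enumerate}[label=\textup{(N\arabic*)}]
\item for each $N$, almost surely, $A_N>0$ and $C_N>0$ on $[0,T]$;
\item $\mathcal A(\mu_0)>0$ and, almost surely, $\mathcal C(\mu_t)>0$ for all $t\in[0,T]$.
\end{enumerate}
Then $\widehat\beta_N$ is well defined and consistent, and
$\sup_{t\le T}w_N(t)=O_\PP(1)$. If \textup{(J)} holds and $r_NR_N\to0$ in
probability, then
$r_N(\widehat\beta_N-\beta)\Rightarrow\mathcal N(0,J_\infty^{-1})$.
\end{proposition}

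\begin{proof}
By (N1), $w_N$ is continuous and $0<J_N<\infty$, so the estimator is well
defined. By (N2) and continuity, $\min_t\mathcal C(\mu_t)>0$ and
$0<\mathcal J(\mu)<\infty$ almost surely.

The variables $J_N$, $R_N$, $\sup_tw_N$ and
$[S_N]_T=\int_0^T(w_N^\pi)^2C_N\,dt$ are functions of the path $\mu^N$. On a
Skorokhod representation space, $A_N,B_N,C_N$ converge uniformly to continuous
functions. Since $\pi(t)\to t$ uniformly, $A^\pi_N,B^\pi_N,C^\pi_N$ have the
same uniform limits. Consequently $\sup_tw_N=O_\PP(1)$ and
\[
 \bigl(J_N,\,[S_N]_T,\,R_N\bigr)\Longrightarrow
 \bigl(\mathcal J(\mu),\,\mathcal J(\mu),\,0\bigr).
\]
Thus $1/J_N=O_\PP(1)$ and, by (M1), $S_N(T)=O_\PP(1)$. As $\delta_N\to0$,
\eqref{eq:error} gives consistency. Under (J), both $J_N$ and $[S_N]_T$ tend to
$J_\infty$ in probability. The Gaussian limit then follows from
\eqref{eq:error}, (M2) and Slutsky's theorem.
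\end{proof}

\subsection{Non-degeneracy for strictly positive interactions}\label{ss:key}

Fix $\lambda\in(0,1]$, to be chosen later. Put $\lambda_0=\lambda$, and
$\lambda_z=1$ for $z\in Z\setminus\{0\}$. Take a smooth $q:\R\to[0,1]$ that
vanishes exactly on $Z$, equals $1$ outside a compact set, and satisfies
\[
 q(y)=\lambda_z(y-z)^2\quad\text{near each }z\in Z.
\]
Let $u=\av q$. Then $u>0$ if and only if $C_N>0$.

For $y\in\R$ let $y^*$ be a nearest point of $Z$. For $x\in\R^N$ let
$x^*=(x_1^*,\dots,x_N^*)$ be the rounded configuration, and let $k_z$ be the
number of its coordinates equal to $z$. If $F$ is bounded and continuous on
$\R^2$, then for every $\eta>0$ there is $K_\eta$ such that
\begin{equation}\label{eq:round}
 |F(y,y')-F(y^*,y'^*)|\le\eta+K_\eta\bigl(q(y)+q(y')\bigr).
\end{equation}
Indeed, if $q(y)+q(y')$ is small, then $(y,y')$ is close to the finite set
$Z^2$ and continuity applies. Otherwise boundedness applies. The same holds for
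functions of one variable.

\begin{lemma}[Logarithmic Lyapunov function]\label{lem:key}
For every $\eta>0$ there is $K_\eta$, independent of $N$, such that on $\{u>0\}$
\begin{equation}\label{eq:lyap}
 u\,L\log u\ \ge\ \frac\beta{N^2}\sum_{z\in Z}k_z(k_z-1)\lambda_zH(z,z)
 -\frac{\lambda\sigma^2(0)}N\mathbf 1_{\{k_0=1\}}-\eta-K_\eta u.
\end{equation}
If $H>0$ and $\lambda$ is small enough, then $L\log u\ge-K$ for all $N>d$.
\end{lemma}

\begin{proof}
The function $g=\sigma^2q'^2/q$ equals $4\lambda_z\sigma^2$ near $z\in Z$, so
it extends to a bounded continuous function on $\R$. By \eqref{eq:linear},
$\Gamma u=\delta_N^2\av{gq}\le\delta_N^2\,u\max_ig(x_i)$. Therefore
\[
 u\,L\log u\ \ge\ \Phi(x):=Lu(x)-\frac{\varepsilon_N}{2N}\max_ig(x_i).
\]
Apply \eqref{eq:round} to $bq'$, $\sigma^2q''$, $H\mathcal D_q$ and $g$, and
average over the particles. For the last term use
$|\max_ig(x_i)-\max_ig(x_i^*)|\le\sum_i|g(x_i)-g(x_i^*)|$. After renaming
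$\eta$, we get
\[
 \Phi(x)\ge\Phi(x^*)-\eta-K_\eta u(x).
\]
On $Z$ we have $q'=0$, and hence $\mathcal D_q(z,z')=0$ for $z\ne z'$. Also
$\mathcal D_q(z,z)=q''(z)=2\lambda_z$, and $\sigma$ vanishes on
$Z\setminus\{0\}$. So \eqref{eq:linear} gives
\[
 \Phi(x^*)=\frac\beta{N^2}\sum_{z\in Z}k_z(k_z-1)\lambda_zH(z,z)
 +\frac{\varepsilon_N\lambda\sigma^2(0)}N\bigl(k_0-2\cdot\mathbf 1_{\{k_0\ge1\}}\bigr).
\]
The last bracket is $-1$ if $k_0=1$ and is non-negative otherwise. This proves
\eqref{eq:lyap}.

Now let $H>0$. Put $c=\beta\min_{z\in Z}H(z,z)/(2d^2)$, and choose $\lambda$
with $\lambda\sigma^2(0)\le c/2$. Some $z$ has $k_z\ge N/d>1$. For this $z$ we
have $k_z(k_z-1)\ge k_z^2/2\ge N^2/(2d^2)$, so the first term on the right of
\eqref{eq:lyap} is at least $\lambda_zc$. If $k_0=1$, then $z\ne0$ and
$\lambda_z=1$. In every case the first two terms add up to at least
$\lambda c/2$. Take $\eta=\lambda c/2$ and divide by $u$.
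\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
By (I3), $u(0)>0$ almost surely. By (I1) and (I4), $u(0)\to\av{\mu_0,q}>0$ in
probability. Lemma~\ref{lem:key} allows us to apply Lemma~\ref{lem:max} to
$U=-\log u$. It shows that $u>0$ on $[0,T]$ almost surely, for each $N$, and
that
\begin{equation}\label{eq:ubound}
 \sup_{t\le T}1/u(t)=O_\PP(1).
\end{equation}
The first fact gives $C_N>0$ on $[0,T]$. By the portmanteau theorem,
\eqref{eq:ubound} gives $\min_t\av{\mu_t,q}>0$ almost surely. So $\mu_t$ is
never supported on $Z$, that is, $\mathcal C(\mu_t)>0$ for all $t$. Finally,
$H>0$ implies $A_N>0$ and $\mathcal A(\mu_0)>0$. Thus (N1) and (N2) hold, and
Proposition~\ref{prop:inference} applies with $R_N=0$.
\end{proof}

\subsection{Non-degeneracy for degenerate interactions}\label{ss:deg}

\begin{proof}[Proof of Theorem~\ref{thm:deg} for continuous observations]
We again verify (N1) and (N2). Let $\ell$ be a Lipschitz constant for $b$.

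\emph{Step 1: the particles do not collide.} On $W_N$, grouping the terms of
\eqref{eq:L} by pairs and triples gives
\begin{align*}
 L\sum_{i<j}\log(x_j-x_i)
 &=\sum_{i<j}\Bigl(\frac{b_j-b_i}{x_j-x_i}
   +\frac{4\beta H_{ij}-\sigma_i^2-\sigma_j^2}{2N(x_j-x_i)^2}\Bigr)\\
 &\quad+\frac\beta N\sum_{i<j<k}
   \frac{H_{ik}(x_k-x_i)-H_{ij}(x_j-x_i)-H_{jk}(x_k-x_j)}
   {(x_j-x_i)(x_k-x_j)(x_k-x_i)}.
\end{align*}
By (A4), (A5) and $\beta\ge1$, this is at least $-\ell N^2$. Hence
$U=\sum_{i<j}\log\bigl(N(1+m_8)/|x_i-x_j|\bigr)\ge0$ satisfies $LU\le KN^2$,
and Lemma~\ref{lem:max} keeps $X^N$ in $W_N$. Since $N>d$, it follows that
$C_N>0$. By (A5), $A_N\ge\frac{N-1}{4N}\av{\sigma^2}>0$, which proves (N1).
Likewise $\mathcal A(\mu_0)\ge\frac14\av{\mu_0,\sigma^2}>0$ by (I4).

\emph{Step 2: the limit is not a point mass at positive times.} The empirical
variance $V=\av{y^2}-\av y^2$ satisfies $\Gamma V\le K\delta_N^2(1+m_8)$ and
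\[
 LV=\frac1{N^2}\sum_{i,j}(x_i-x_j)(b_i-b_j)
 +\varepsilon_N\Bigl(1-\frac1N\Bigr)\av{\sigma^2}+2\beta A_N
 \ge-2\ell V+2\beta A_N.
\]
So $e^{2\ell t}V(t)-2\beta\int_0^tA_N\,ds$ is bounded below by a local
martingale, which is $O_\PP(\delta_N)$ uniformly on $[0,T]$ by
\eqref{eq:moment} and (M1). In the limit, almost surely,
\[
 e^{2\ell t}\operatorname{Var}(\mu_t)\ge2\beta\int_0^t\mathcal A(\mu_s)\,ds>0,
 \qquad0<t\le T.
\]
The function $\psi(y)=\min\{H(y,y),1\}$ has at most one zero, so
$\av{\mu_t,\psi}>0$ for $t>0$. This also holds at $t=0$, by (I4) and
$H(y,y)\ge\sigma^2(y)/2$. Thus $\min_t\av{\mu_t,\psi}>0$ almost surely. For
$\tau_a=\inf\{t:\av\psi(t)\le a\}$, the portmanteau theorem now gives
\begin{equation}\label{eq:tau}
 \lim_{a\downarrow0}\limsup_{N\to\infty}\PP(\tau_a\le T)=0.
\end{equation}

\emph{Step 3: the Lyapunov inequality holds until $\tau_a$.} Take $\lambda=1$.
Since $H(z,z)\ge\psi(z)^2$, the Cauchy--Schwarz inequality gives
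\[
 \frac1{N^2}\sum_{z\in Z}k_z^2H(z,z)\ge\frac1d\,\av\psi(x^*)^2.
\]
Inserting this in \eqref{eq:lyap} and applying \eqref{eq:round} to $\psi$, we
obtain, for every $\eta>0$,
\[
 u\,L\log u\ge\frac\beta d\av\psi^2-\frac KN-\eta-K_\eta u.
\]
With $\eta=\beta a^2/(2d)$, this shows that $L\log u\ge-K_a$ on
$\{\av\psi\ge a\}$ for all large $N$. As before, $u(0)\to\av{\mu_0,q}>0$ in
probability, so Lemma~\ref{lem:max} gives
$\sup_{t\le T\wedge\tau_a}1/u(t)=O_\PP(1)$. Together with \eqref{eq:tau} this
yields \eqref{eq:ubound}, and hence (N2). Apply
Proposition~\ref{prop:inference} with $R_N=0$.
\end{proof}

\section{Discrete observations}\label{s:disc}

We have verified (N1) and (N2) in both regimes. Hence
Proposition~\ref{prop:inference} already shows that $\widehat\beta^{\,d}_N$ is
well defined and consistent. For the Gaussian limit it remains to bound $R_N$.

\begin{lemma}[Discretization error]\label{lem:disc}
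Under \textup{(D1)},
\[
 \int_0^T|G_N-G_N^\pi|\,dt=O_\PP\bigl(\Delta_N+\delta_N\sqrt{\Delta_N}\bigr).
\]
\end{lemma}

\begin{proof}
By (D1), $G=G_N$ is a symmetric $C^2$ function near $E^N$, and on $E^N$
\[
 |\partial_iG|+|\partial_i\partial_jG|\le\frac KN(1+x_i^2+m_2),\qquad1\le i,j\le N.
\]
Let $\tilde x$ be obtained from $x$ by exchanging the $i$th and $j$th
coordinates. By symmetry, $\partial_jG(x)=\partial_iG(\tilde x)$. The segment
from $x$ to $\tilde x$ lies in $E^N$, and $m_2\le m_2(x)$ on it by convexity.
The mean value theorem gives
\[
 |\partial_iG(x)-\partial_jG(x)|\le\frac KN\,|x_i-x_j|\,(1+x_i^2+x_j^2+m_2).
\]
Substituting these bounds and (A3) into \eqref{eq:L}, we find
\[
 |LG|\le K(1+m_4),\qquad\Gamma G\le K\delta_N^2(1+m_6).
\]
Let $\tau=\inf\{t:m_8(t)\ge R\}$. By It\^o's isometry, for $s\le t$,
\[
 \EE|G(t\wedge\tau)-G(s\wedge\tau)|\le K_R\bigl(t-s+\delta_N\sqrt{t-s}\bigr).
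\]
Take $s=\pi(t)$ and integrate over $t$. The claim follows from Markov's
inequality, because \eqref{eq:moment} makes $\PP(\tau\le T)$ uniformly small
for large $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disc} and of the discrete part of Theorem~\ref{thm:deg}]
Since $\sup_tw_N=O_\PP(1)$, Lemma~\ref{lem:disc} gives
\[
 r_NR_N=O_\PP\bigl(r_N\Delta_N+\sqrt{\Delta_N}\bigr).
\]
This tends to zero in probability when $r_N\Delta_N\to0$, and
Proposition~\ref{prop:inference} completes the proof.
\end{proof}

\end{document}
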